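\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{The Optimal Plank Theorem by Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the sharp plank theorem for real Hilbert spaces: any $n$ unit vectors $v_1,\dots,v_n$ admit a unit vector $v$ with
\begin{equation*}
	\min_k|\langle v_k,v\rangle|\geq \sin(\pi/2n).
\end{equation*}
We choose $v$ to minimize the sum of the squared angles to the lines $\mathbb{R}v_k$. The bound then follows from the inequality $|\sin t|\leq |t|$ and the formula for the variance of $n$ vectors, with no polynomials and no induction. After weights are inserted, the same argument covers zones of unequal widths and spherical segments.
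\end{abstract}

\maketitle

\section{Introduction}

The points lying between two parallel hyperplanes form a \emph{plank}. Answering a question of Tarski, Bang \cite{Bang} showed that planks covering a convex body have total width no smaller than the width of the body. Ball later found versions of this result for normed spaces and for complex Hilbert spaces. We recall them for comparison only.

\begin{theorem}[Ball \cite{B91,B01}]\label{ball}
Let $\phi_1,\dots,\phi_n$ be functionals of norm one on a finite-dimensional normed space $X$, and let $t_1,\dots,t_n>0$. Suppose either that $X$ is real and $\sum t_k=1$, or that $X$ is a complex Hilbert space and $\sum t_k^2=1$. Then some unit vector $x$ satisfies $|\phi_k(x)|\geq t_k$ for every $k$.
\end{theorem}

When the $t_k$ are equal, the two bounds are $1/n$ and $1/\sqrt n$. The correct bound for real Hilbert spaces lies between them. Take $n$ lines through the origin of $\mathbb{R}^2$ at consecutive angles $\pi/n$. Every unit vector is within angle $\pi/2n$ of one of these lines, so no bound larger than $\sin(\pi/2n)$ is possible. Fejes T\'oth \cite{FT} conjectured in 1973 that this example is extremal on the two-dimensional sphere: $n$ congruent zones (neighbourhoods of great circles) can cover the sphere only if their width is at least $\pi/n$. In arbitrary dimension the statement reads as follows.

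\begin{theorem}\label{main}
Let $\mathcal{H}$ be a real Hilbert space and let $v_1,\dots,v_n\in\mathcal{H}$ have norm one. Then some $v\in\mathcal{H}$ of norm one satisfies
\begin{equation*}
	|\langle v_k,v\rangle|\geq \sin(\pi/2n),\qquad k=1,\dots,n.
\end{equation*}
\end{theorem}

The first proof is due to Jiang and Polyanskii \cite{JP}, who also allowed unequal widths. They combine Bang's optimization over signs with an induction in which several zones are merged into one. Ortega-Moreno \cite{OM} gave a second proof using inverse eigenvectors, and Zhao \cite{Zhao} reduced it to the simplest form we know of. There one maximizes $\prod_k|\langle v_k,v\rangle|$, restricts the product to an auxiliary ellipse, subtracts $\cos n\theta$, and counts the zeros of the resulting trigonometric polynomial in two ways. The recent strong polarization inequality of Mart\'inez and Ortega-Moreno \cite{MO} (see also \cite{Amb}) gives a unit vector with $\sum_k\langle v_k,v\rangle^{-2}\leq n^2$. This yields the bound $1/n$, but not the sharp one.

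In this note we prove Theorem \ref{main} by minimizing a sum of squared angles. In the tangent space at the minimizer, the lines $\mathbb{R}v_k$ are represented by vectors whose average is zero. Changing the sign of one $v_k$ moves this average by exactly $\pi/n$, and comparing the two variances gives the theorem.

The same computation proves a more general statement. Write $d(x,y)=\arccos\langle x,y\rangle$ for the distance between unit vectors measured along the sphere.

\begin{theorem}\label{general}
Let $v_1,\dots,v_n$ be unit vectors in a real Hilbert space of dimension at least $2$. Let $\rho_1,\dots,\rho_n\in[0,\pi]$, and let $p_1,\dots,p_n>0$ have sum $1$. Then some unit vector $v$ satisfies
\begin{equation*}
	|d(v,v_k)-\rho_k|\geq \pi p_k/2,\qquad k=1,\dots,n.
\end{equation*}
\end{theorem}

It follows that if the spherical segments $\{x:|d(x,v_k)-\rho_k|\leq w_k/2\}$ of widths $w_k>0$ cover the sphere, then $\sum w_k\geq\pi$: take $p_k$ proportional to $w_k$. For $\rho_k=\pi/2$ this is the theorem of Jiang and Polyanskii. The general case was obtained by Glazyrin, Karasev and Polyanskii \cite{GKP}, using Zhao's method and a subdivision into segments of equal width. Thus our contribution is the proof, not the statements.

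\subsection{Organization of the paper}
Section 2 recalls Fr\'echet means and reduces Theorem \ref{main} to a bound on their position. That bound is proved in Section 3. Section 4, which is not needed for Theorem \ref{main}, treats Theorem \ref{general}.

\section{Fr\'echet Means}

The average of finitely many points in Euclidean space minimizes the sum of the squared distances to them. Fr\'echet \cite{Fr} took this as the definition of a mean in a metric space, and Karcher \cite{Ka} developed the notion on Riemannian manifolds. We use it for lines through the origin. The angle between the lines spanned by unit vectors $x$ and $y$ is
\begin{equation*}
	\angle(x,y)=\min\{d(x,y),\,d(x,-y)\}=\arccos|\langle x,y\rangle|.
\end{equation*}

\begin{definition}
A \emph{Fr\'echet mean} of the lines spanned by unit vectors $v_1,\dots,v_n$ is a point of the unit sphere which minimizes
\begin{equation*}
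	F(x)=\sum_{k=1}^n\angle(x,v_k)^2 .
\end{equation*}
\end{definition}

It is known in statistics that Fr\'echet means avoid the cut loci of the data points; see Le and Barden \cite{LB} and Lytchak and Huckemann \cite{LH}. In projective space, the cut locus of $\mathbb{R}v_k$ consists of the lines orthogonal to $v_k$. The next theorem is a sharp quantitative form of that principle.

\begin{theorem}\label{location}
Suppose that $2\leq\dim\mathcal{H}<\infty$. Every Fr\'echet mean $v$ of the lines spanned by unit vectors $v_1,\dots,v_n\in\mathcal{H}$ satisfies
\begin{equation*}
	\angle(v,v_k)\leq\frac{\pi}{2}-\frac{\pi}{2n},\qquad k=1,\dots,n.
\end{equation*}
\end{theorem}

\begin{proof}[Theorem \ref{location} implies Theorem \ref{main}]
Replace $\mathcal{H}$ by the span of the $v_k$. If this is a line, take $v=v_1$. Otherwise a Fr\'echet mean $v$ exists by compactness, and $|\langle v_k,v\rangle|=\cos\angle(v,v_k)\geq\sin(\pi/2n)$.
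\end{proof}

The proof of Theorem \ref{location} has several antecedents. Testing an optimum against a single change of sign is Bang's idea \cite{Bang}. On the circle, Hotz and Huckemann \cite{HH} compare the variances of different unwrappings of a sample, whose averages differ by multiples of $2\pi/n$; our computation is a higher-dimensional version of theirs. Closest in higher dimensions is the work of Baharav, Boehmer, Flanigan and Wittmann \cite{BBFW} in social choice, who use Toponogov's theorem to prove a proportionality guarantee for the weighted Fr\'echet mean of points on a sphere. To our knowledge, Fr\'echet means have not previously been applied to plank problems.

\section{The Proof of Theorem \ref{location}}

Given a unit vector $v$, wrap the hyperplane $v^\perp$ around the unit sphere by the exponential map
\begin{equation*}
	E(te)=(\cos t)\,v+(\sin t)\,e\qquad (t\in\mathbb{R},\ e\in v^\perp,\ \Vert e\Vert=1).
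\end{equation*}
The only geometric fact we need is that $E$ does not increase distances. This is a classical special case of Toponogov's comparison theorem.

\begin{lemma}\label{wrap}
For all $a,b\in v^\perp$ we have $d(E(a),E(b))\leq\Vert a-b\Vert$.
\end{lemma}

We deduce the theorem first and then verify the lemma.

\begin{proof}[Lemma \ref{wrap} implies Theorem \ref{location}]
Let $v$ be a Fr\'echet mean and put $r_k=\angle(v,v_k)$. Replacing $v_k$ by $-v_k$ where necessary, write $v_k=E(r_ke_k)$ with $e_k$ a unit vector in $v^\perp$.

Let $a_1,\dots,a_n\in v^\perp$ be any vectors with $E(a_k)=\pm v_k$, and let $m=\frac1n\sum_k a_k$ be their average. By the minimality of $v$ and Lemma \ref{wrap},
\begin{equation}\label{variance}
	\sum_{k} r_k^2=F(v)\leq F(E(m))\leq\sum_{k}\Vert a_k-m\Vert^2=\sum_{k}\Vert a_k\Vert^2-n\Vert m\Vert^2 .
\end{equation}
For the choice $a_k=r_ke_k$, this forces $m=0$. Now change a single vector $a_j$ to $(r_j-\pi)e_j$, which $E$ sends to $-v_j$. The average becomes $m=-\pi e_j/n$, and (\ref{variance}) reads
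\begin{equation*}
	r_j^2\leq(\pi-r_j)^2-\frac{\pi^2}{n},
	\qquad\text{that is,}\qquad
	r_j\leq\frac{\pi}{2}-\frac{\pi}{2n}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{wrap}]
On a line through $0$ the map $E$ preserves speed, so we may assume that the segment from $a$ to $b$ misses $0$. Parametrize it as $r(s)e(s)$ with $r>0$ and $\Vert e\Vert=1$. Since $v$, $e$ and $e'$ are mutually orthogonal,
\begin{equation*}
	\Vert (E(re))'\Vert^2=(r')^2+(\sin r)^2\Vert e'\Vert^2\leq (r')^2+r^2\Vert e'\Vert^2=\Vert(re)'\Vert^2 .
\end{equation*}
So the image of the segment joins $E(a)$ to $E(b)$ on the sphere and has length at most $\Vert a-b\Vert$.
\end{proof}

\section{The Proof of Theorem \ref{general}}

We repeat the argument with weights, subtracting a constant from each squared distance.

\begin{proof}[Proof of Theorem \ref{general}]
Pass to a finite-dimensional subspace of dimension at least $2$ containing the $v_k$. Let $v$ minimize, on its unit sphere, the function
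\begin{equation*}
	G(x)=\sum_{k=1}^n p_k\min\left\{d(x,v_k)^2-\rho_k^2,\ d(x,-v_k)^2-(\pi-\rho_k)^2\right\}.
\end{equation*}
Replacing a pair $(v_k,\rho_k)$ by $(-v_k,\pi-\rho_k)$ changes neither $G$ nor the desired conclusion. We may therefore assume that at $x=v$ each minimum is attained by its first entry. Write $v_k=E(r_ke_k)$, where $r_k=d(v,v_k)$ and $e_k$ is a unit vector in $v^\perp$.

For each $k$ let $(a_k,\sigma_k)$ be one of the two pairs
\begin{equation*}
	(r_ke_k,\ \rho_k),\qquad ((r_k-\pi)e_k,\ \pi-\rho_k),
\end{equation*}
and put $m=\sum_k p_ka_k$. By Lemma \ref{wrap}, the $k$th minimum at $x=E(m)$ is at most $\Vert a_k-m\Vert^2-\sigma_k^2$. Hence
\begin{equation}\label{variance2}
	\sum_{k}p_k(r_k^2-\rho_k^2)=G(v)\leq G(E(m))\leq\sum_{k}p_k\left(\Vert a_k\Vert^2-\sigma_k^2\right)-\Vert m\Vert^2 .
\end{equation}
Choosing the first pair for every $k$ shows that $\sum_k p_kr_ke_k=0$. If we switch to the second pair for one index $j$, then $m=-\pi p_je_j$, and (\ref{variance2}) becomes
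\begin{equation*}
	\pi^2p_j^2\leq p_j\left[(\pi-r_j)^2-(\pi-\rho_j)^2-r_j^2+\rho_j^2\right]=2\pi p_j(\rho_j-r_j).
\end{equation*}
Thus $\rho_j-d(v,v_j)\geq\pi p_j/2$.
\end{proof}

\begin{remark}
Our vector $v$ need not maximize the product $\prod_k|\langle v_k,v\rangle|$. The polynomial method gives further results that we do not address, such as the quadratic inequality in \cite{OM} and the theorems on zeros of arbitrary polynomials in \cite{GKP}.
\end{remark}

\end{document}
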